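\documentclass[11pt,twoside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[CR invariant equations on $\mathbf{H}^n$: a short proof]{A short proof of the characterization of fully nonlinear CR invariant equations on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sym}{\mathcal{S}^{2n\times2n}}
\newcommand{\gH}{\nabla_{\!H}}
\newcommand{\sH}{\nabla^2_{\!H,s}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Y.~Y.~Li and
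Monticelli which describes all second order CR invariant operators on the
Heisenberg group. We touch an arbitrary function, to first order, with the
modulus of a complex affine function. As a result, no second derivative of
the CR inversion has to be computed.
\end{abstract}

\maketitle

\section{\textbf{Introduction and main result}}\label{intro}

Since the work of Jerison and Lee \cite{JL1}, \cite{JL2} on the CR Yamabe
problem, many theorems of conformal geometry have found counterparts in CR
geometry, with the Heisenberg group $\h^n$ replacing Euclidean space. One of
them is the theorem of A.~Li and Y.~Y.~Li \cite{LiLi} that a conformally
invariant second order operator on $\R^m$, $m\geq3$, is an orthogonally
invariant function of the Schouten tensor of the metric $u^{4/(m-2)}|dx|^2$.

Its CR counterpart, Theorem \ref{main} below, is due to Y.~Y.~Li and
Monticelli \cite{LM}. Comparison principles for the resulting equations,
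which we do not discuss, can be found in the same paper and in the work of
Li and Wang \cite{LW}. Our purpose is to give a simpler proof of Theorem
\ref{main}.

\subsection{\textbf{CR invariant operators on $\h^n$}}

Let $n\geq1$ and $Q:=2n+2$. We write the points of $\h^n=\C^n\times\R$ as
$\xi=(z,t)$, with $z=x+iy$, and we set $a\cdot b:=\sum_ja_jb_j$ for
$a,b\in\C^n$. The group law is\footnote{In the arXiv version of \cite{LM} the
last term is printed with the opposite sign. Our sign is the one that makes
$X_j,Y_j$ left invariant, as is stated and used there.}
$$(z,t)\circ(z',t'):=\big(z+z',\,t+t'+2\im(z\cdot\overline{z'})\big),$$
and a basis of left invariant vector fields is
$$X_j:=\partial_{x_j}+2y_j\partial_t,\qquad
Y_j:=\partial_{y_j}-2x_j\partial_t,\qquad T:=\partial_t.$$
With $(V_1,\dots,V_{2n}):=(X_1,\dots,X_n,Y_1,\dots,Y_n)$, let
$\gH u:=(V_ju)_j$ and $\gH^2u:=(V_kV_ju)_{j,k}$, and let $\sH u$ be the
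symmetric part of $\gH^2u$. For $M=B+iC$ in the unitary group
$\mathcal{U}(n)$ we put
$$\wt M:=\begin{pmatrix}B&-C\\C&B\end{pmatrix},\qquad
G:=\begin{pmatrix}I_n&0\\0&-I_n\end{pmatrix},\qquad
J:=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.$$
The only nontrivial commutation relations are $[X_j,Y_j]=-4T$, so that
\begin{equation}\label{hess}
\gH^2u=\sH u+2(Tu)J\ \in\ \Sym\oplus J\R,
\end{equation}
where $\Sym$ is the space of real symmetric $2n\times2n$ matrices.

Throughout the paper $w$ denotes the function
$$w:=t+i|z|^2,$$
by means of which $\h^n$ becomes the hypersurface
$\{\im w=|z|^2\}\subset\C^{n+1}$. The group of \textbf{CR maps} is generated
by the left translations, dilations, rotations and reflection
\begin{equation}\label{affine}
\begin{aligned}
\tau_\eta(\xi)&:=\eta\circ\xi,&\qquad
\delta_\lambda(z,t)&:=(\lambda z,\lambda^2t),\\
\rho_M(z,t)&:=(Mz,t),&\qquad \iota(z,t)&:=(\bar z,-t),
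\end{aligned}
\end{equation}
where $\eta\in\h^n$, $\lambda>0$, $M\in\mathcal{U}(n)$, together with the
\textbf{CR inversion}
$$\varphi:(z,w)\longmapsto\Big(\frac zw,\,-\frac1w\Big).$$
These maps are linear or antilinear in the homogeneous coordinates $[1:z:w]$,
so they are diffeomorphisms of the sphere $\h^n\cup\{\infty\}$. We say that a
CR map $\psi$ is defined at $\xi\in\h^n$ if $\psi(\xi)\neq\infty$. At such
points we set
$$u_\psi:=|J_\psi|^{\frac{Q-2}{2Q}}\,u\circ\psi,$$
where $|J_\psi|$ is the absolute value of the Jacobian determinant of $\psi$.

\begin{defn}
Let $F\in\mathcal{C}^0\big(\h^n\times\R^+\times\R^{2n}\times(\Sym\oplus
J\R)\big)$, and abbreviate $F[u]:=F(\cdot,u,\gH u,\gH^2u)$. We call $F$ CR
invariant if
\begin{equation}\label{inv}
F[u_\psi](\xi)=F[u]\big(\psi(\xi)\big)
\end{equation}
whenever $u\in\mathcal{C}^2(\h^n)$ is positive and $\psi$ is a CR map defined
at $\xi$.
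\end{defn}

To a positive $\mathcal{C}^2$ function $u$ we associate the symmetric matrix
\begin{align*}
A^u:={}&-\frac2{Q-2}u^{-\frac{Q+2}{Q-2}}\sH u\\
&+\frac{2}{(Q-2)^2}u^{-\frac{2Q}{Q-2}}\Big(Q\,\gH u\otimes\gH u
-2J\gH u\otimes J\gH u-|\gH u|^2I_{2n}\Big).
\end{align*}

\begin{thm}[Li and Monticelli \cite{LM}]\label{main}
Let $F$ be as above and $F_0:=F(0,1,0,\cdot)$. Then $F$ is CR invariant if
and only if
\begin{equation}\label{form}
F[u]=F_0\Big(-\frac{Q-2}2A^u\Big)\qquad
\text{for all positive }u\in\mathcal{C}^2(\h^n)
\end{equation}
and, for all $U\in\Sym\oplus J\R$,
\begin{itemize}
\item[i)] $F_0(\wt M^TU\wt M)=F_0(U)$ for all $M\in\mathcal{U}(n)$,
\item[ii)] $F_0(GUG)=F_0(U)$,
\item[iii)] $F_0(U+cJ)=F_0(U)$ for all $c\in\R$.
\end{itemize}
\end{thm}

\subsection{\textbf{The method and earlier work}}

The difficulty lies in the inversion. In \cite[Sections 2.2 and 6]{LM} the
first and second horizontal derivatives of its components are computed and
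assembled into a long formula for the Hessian of the transformed function.
This formula gives the transformation law of $A^u$, and three specializations
of it give the necessity of \eqref{form} and iii). The transformation law can
also be approached through pseudohermitian geometry, using Lee's formulae
\cite{Lee} for the change of torsion and Ricci curvature; compare Son's chain
rule \cite{Son} for the CR Schwarzian. That route requires the
Tanaka--Webster connection and its behaviour under a change of contact form.

We use neither. The functions $|\ell|^{-n}$, with $\ell$ complex affine in
$(z,w)$, realize every positive value and every differential at a given
point. For them $A^u$ is a constant multiple of the identity, and the
inversion visibly preserves the constant. Subtracting such a model leaves a
Hessian at a critical point, which transforms as a tensor. For the converse
we remove $\gH u$ and $Tu$ together, with one inversion found by a first
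order calculation. Property iii) then follows from \eqref{form} without a
separate construction.

Several ingredients are borrowed. The plan of normalizing $u$ at a point
comes from \cite{LiLi} and \cite{LM}, and the substitution \eqref{Af} is used
in \cite[Section 4]{LM} for a comparison principle. The model functions come
from Jerison and Lee \cite{JL2}, whose extremals are those with $\kappa>0$ in
Lemma \ref{model}. Son \cite{Son} treats such functions as solutions of the
CR M\"obius equation, and notes that their horizontal gradient at a point can
be prescribed. Finally, comparison with an osculating model is a classical
way to understand the Schwarzian derivative, see Thurston \cite{Thu}.

Section \ref{notation} fixes the notation and records the first order
behaviour of the generators. Theorem \ref{main} is proved in section
\ref{proof}. No result of \cite{LM} is used.

\section{\textbf{Notation and preliminary facts}}\label{notation}

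\subsection{\textbf{The matrix $A^u$ in complex notation}}

We identify $\R^{2n}$ with $\C^n$, so that $\langle a,b\rangle=\re(\bar
a\cdot b)$. Then $\wt M$ acts as $M$, $G$ as complex conjugation and $J$ as
multiplication by $-i$. The matrices $\wt M$ and $\wt MG$ form a compact
group $\K$ of orthogonal matrices, and $E(ie)=\pm iEe$ for $E\in\K$,
$e\in\C^n$.

For $e\in\C^n$ let $X_e:=\sum_j\big((\re e_j)X_j+(\im e_j)Y_j\big)$. Thus
$X_eu=\langle\gH u,e\rangle$, $X_e^2u=\langle\sH u\,e,e\rangle$ and
\begin{equation}\label{Xw}
X_ez=e,\qquad X_ew=2i\,\bar z\cdot e,\qquad Tw=1.
\end{equation}

It is convenient to write $u=f^{-n}$. Then
$$\gH u=-nf^{-n-1}\gH f,\qquad
\sH u=-nf^{-n-1}\sH f+n(n+1)f^{-n-2}\gH f\otimes\gH f.$$
Since $Q-2=2n$, the terms $\gH f\otimes\gH f$ cancel in $A^u$, and
\begin{equation}\label{Af}
A^u=A_f:=f\,\sH f-J\gH f\otimes J\gH f-\tfrac12|\gH f|^2I_{2n}.
\end{equation}
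Equivalently,
\begin{equation}\label{quad}
\langle A_fe,e\rangle=fX_e^2f-(X_{ie}f)^2-\tfrac12|\gH f|^2|e|^2
\qquad\text{for all }e\in\C^n.
\end{equation}
Moreover $u_\psi=(f^\psi)^{-n}$, where
$$f^\psi:=|J_\psi|^{-1/Q}f\circ\psi.$$
The chain rule gives $f^{\psi_1\circ\psi_2}=(f^{\psi_1})^{\psi_2}$.

\subsection{\textbf{The differentials of the generators}}

Each map $\psi$ in \eqref{affine} satisfies
\begin{equation}\label{conf}
d\psi(X_e)=\mu X_{Ee}\quad\text{for all }e\in\C^n,\qquad|J_\psi|=\mu^Q,
\end{equation}
where $(\mu,E)$ is the constant pair $(1,I_{2n})$, $(\lambda,I_{2n})$,
$(1,\wt M)$, $(1,G)$ for $\psi=\tau_\eta$, $\delta_\lambda$, $\rho_M$,
$\iota$ respectively. The corresponding fact for the inversion is classical,
and we include its proof.

\begin{lem}\label{diff}
At every $\xi\neq0$ the inversion $\varphi$ satisfies \eqref{conf} with
$\mu=1/|w|$ and a unitary $E=E(\xi)$. In particular
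\begin{equation}\label{kelvin}
f^\varphi=|w|\,(f\circ\varphi)=\Big(\frac f{|w|}\Big)\circ\varphi.
\end{equation}
\end{lem}

\begin{proof}
The real form $\theta:=dw-2i\bar z\cdot dz=dt+2(x\cdot dy-y\cdot dx)$ has
kernel $\{X_e:e\in\C^n\}$, and $\theta(T)=1$. Since $\bar w+2i|z|^2=w$,
$$\varphi^*\theta=\frac{dw}{w^2}-\frac{2i\bar z}{\bar w}\cdot
\Big(\frac{dz}w-\frac{z\,dw}{w^2}\Big)=\frac\theta{|w|^2}.$$
Hence $d\varphi(X_e)=X_{e'}$ for some $e'\in\C^n$, and by \eqref{Xw}
$$e'=X_e\Big(\frac zw\Big)=\frac1w\Big(e-\frac{2i\,\bar z\cdot e}w\,z\Big).$$
The last bracket is complex linear in $e$. It equals $e$ if $\bar z\cdot e=0$
and $(\bar w/w)z$ if $e=z$, so the map $Ee:=|w|e'$ is unitary. In the frame
$X_j,Y_j,T$, which has determinant one, $d\varphi$ is block triangular with
diagonal blocks $|w|^{-1}E$ and $|w|^{-2}$. Thus $|J_\varphi|=|w|^{-Q}$, and
\eqref{kelvin} follows because $|w|\circ\varphi=1/|w|$.
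\end{proof}

\section{\textbf{Proof of Theorem \ref{main}}}\label{proof}

We begin with the model functions. Differentials and critical points always
refer to all $2n+1$ variables.

\begin{lem}\label{model}
For $\alpha,\beta\in\C$ and $a\in\C^n$ let
$$\ell:=\alpha+2i\,\bar a\cdot z+\beta w,\qquad h:=|\ell|,\qquad
\kappa:=2\big(\im(\alpha\bar\beta)-|a|^2\big).$$
\begin{itemize}
\item[a)] One has $A_h=\kappa I_{2n}$ where $h>0$, and
$A_{h^\varphi}=\kappa I_{2n}$ where $h^\varphi>0$.
\item[b)] If $f$ is positive and $\mathcal{C}^1$ near $\eta\in\h^n$, then
$\alpha,\beta,a$ can be chosen so that $h(\eta)=f(\eta)$ and
$dh(\eta)=df(\eta)$.
\end{itemize}
\end{lem}

\begin{proof}
a) Put $b:=a+\bar\beta z$. By \eqref{Xw}, $X_e\ell=2i\,\bar b\cdot e$ and
$X_e^2\ell=2i\beta|e|^2$. Now $X_eh=\re\big((\bar\ell/h)X_e\ell\big)$, where
$\bar\ell/h$ has modulus one and $X_e\ell$ is complex linear in $e$. Hence
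$$(X_eh)^2+(X_{ie}h)^2=|X_e\ell|^2,\qquad|\gH h|=2|b|.$$
Applying $\frac12X_e^2$ to $h^2=\ell\bar\ell$ gives
$$hX_e^2h+(X_eh)^2=|X_e\ell|^2+2\im(\bar\beta\ell)\,|e|^2.$$
Substituting in \eqref{quad}, we find
$A_h=2\big(\im(\bar\beta\ell)-|b|^2\big)I_{2n}$. This is $\kappa I_{2n}$,
because
$$\im(\bar\beta\ell)=\im(\alpha\bar\beta)+2\langle a,\bar\beta z\rangle
+|\beta|^2|z|^2=\im(\alpha\bar\beta)+|b|^2-|a|^2.$$
By \eqref{kelvin}, $h^\varphi=|-\beta+2i\,\bar a\cdot z+\alpha w|$. So the
inversion replaces $(\alpha,\beta)$ with $(-\beta,\alpha)$, which does not
change $\kappa$.

b) For real $\beta$ we have $\re\ell=\re\alpha-\langle2ia,z\rangle+\beta t$,
which is an arbitrary real affine function of $(x,y,t)$. Take it to be the
first order Taylor polynomial of $f$ at $\eta$, and choose $\im\alpha$ so
that $\im\ell(\eta)=0$. Then $\ell(\eta)=f(\eta)>0$, and so
$dh(\eta)=d(\re\ell)(\eta)=df(\eta)$.
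\end{proof}

\begin{pro}\label{cov}
Let $\psi$ be a CR map defined at $\xi$, and let $f$ be positive and
$\mathcal{C}^2$ near $\psi(\xi)$. Then
\begin{equation}\label{law}
A_{f^\psi}(\xi)=E^TA_f\big(\psi(\xi)\big)E\qquad\text{for some }E\in\K.
\end{equation}
\end{pro}

\begin{proof}
For the maps \eqref{affine} we have $f^\psi=\mu^{-1}f\circ\psi$, with $\mu$
and $E$ constant in \eqref{conf}. Thus $X_ef^\psi=(X_{Ee}f)\circ\psi$ and
$X_e^2f^\psi=\mu\,(X_{Ee}^2f)\circ\psi$, and \eqref{law} holds term by term
in \eqref{quad}.

Let now $\psi=\varphi$ and $\eta:=\varphi(\xi)$, and let $E=E(\xi)$ be given
by Lemma \ref{diff}. Choose $h$ as in Lemma \ref{model} b) and put $g:=f-h$.
Then $g$ and $dg$ vanish at $\eta$. Hence $g\circ\varphi$ and
$f^\varphi-h^\varphi=|w|\,(g\circ\varphi)$ vanish at $\xi$ together with
their differentials. Subtracting in \eqref{quad} and using Lemma \ref{model}
a), we get
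\begin{align*}
\langle A_f(\eta)Ee,Ee\rangle-\kappa|e|^2&=f(\eta)\,X_{Ee}^2g(\eta),\\
\langle A_{f^\varphi}(\xi)e,e\rangle-\kappa|e|^2
&=f^\varphi(\xi)\,X_e^2\big(|w|\,(g\circ\varphi)\big)(\xi)
=f(\eta)\,|w(\xi)|^2X_e^2(g\circ\varphi)(\xi).
\end{align*}
Since $dg(\eta)=0$, for any smooth vector field $V$ the number $V^2g(\eta)$
is the Euclidean Hessian form of $g$ at $\eta$ evaluated on $V(\eta)$. Take
$V=\varphi_*X_e$, whose value at $\eta$ is $|w(\xi)|^{-1}X_{Ee}$. Then
$$X_e^2(g\circ\varphi)(\xi)=V^2g(\eta)=|w(\xi)|^{-2}X_{Ee}^2g(\eta).$$
So the two right hand sides above agree for all $e$. As both sides of
\eqref{law} are symmetric, this proves \eqref{law} for $\varphi$.

Since $\varphi^{-1}=\varphi^3$, a general $\psi$ is a finite composition of
maps already treated. Therefore \eqref{law} holds except possibly at the
finitely many points which some partial composition sends to $\infty$. It
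extends to those among them at which $\psi$ is defined, by continuity and the
compactness of $\K$.
\end{proof}

\begin{lem}\label{normal}
Let $u\in\mathcal{C}^2(\h^n)$ be positive and let $\xi_0\in\h^n$. There is a
CR map $\psi$ such that
$$\psi(0)=\xi_0,\qquad u_\psi(0)=1,\qquad du_\psi(0)=0.$$
\end{lem}

\begin{proof}
Write $u=f^{-n}$. It suffices to find a CR map $\chi$ and a critical point
$\zeta\in\h^n$ of $f^\chi$ with $\chi(\zeta)=\xi_0$. Indeed, we can then take
$\psi:=\chi\circ\tau_\zeta\circ\delta_\lambda$ with $\lambda:=f^\chi(\zeta)$.

Let $v:=\gH\log f(\xi_0)\in\C^n$ and $c:=T\log f(\xi_0)$. If both vanish, let
$\chi$ be the identity. Otherwise define $\eta=(z_1,w_1)$ by
$$\frac1{w_1}:=c-\frac i4|v|^2,\qquad z_1:=\frac i2\,\bar w_1v.$$
Then $\im w_1=\frac14|w_1|^2|v|^2=|z_1|^2$, so $\eta\in\h^n\setminus\{0\}$.
By \eqref{Xw}, at $\eta$ we have
$$X_e\log|w|=\re\frac{2i\,\bar z_1\cdot e}{w_1}=\langle v,e\rangle,\qquad
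T\log|w|=\re\frac1{w_1}=c.$$
Let $\tau$ be the left translation taking $\eta$ to $\xi_0$. Since $X_e$ and
$T$ are left invariant, $\eta$ is a critical point of $(f\circ\tau)/|w|$. By
\eqref{kelvin}, $\zeta:=\varphi^{-1}(\eta)$ is then a critical point of
$f^\chi$ for $\chi:=\tau\circ\varphi$, and $\chi(\zeta)=\xi_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Recall that $\frac{Q-2}2=n$. Conditions i) and ii) say precisely that
$F_0(E^TUE)=F_0(U)$ for all $E\in\K$. If they hold together with
\eqref{form}, then $F$ is CR invariant by Proposition \ref{cov}.

Conversely, let $F$ be CR invariant. Given $U=S+cJ$ with $S\in\Sym$, consider
$$u_0(z,t):=\exp\Big(\frac12\langle Sz,z\rangle+\frac c2\,t\Big).$$
By \eqref{hess} and the definition of $A^u$,
\begin{equation}\label{test}
u_0(0)=1,\qquad\gH u_0(0)=0,\qquad\gH^2u_0(0)=U,\qquad-nA^{u_0}(0)=S.
\end{equation}
The maps $\psi=\rho_M$ and $\psi=\iota$ fix the origin. By \eqref{conf},
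passing from $u_0$ to $(u_0)_\psi$ preserves the first two equalities in
\eqref{test} and changes $U$ into $\wt M^TU\wt M$ and $GUG$ respectively.
Hence \eqref{inv} at $\xi=0$ gives i) and ii).

Next let $u\in\mathcal{C}^2(\h^n)$ be positive, let $\xi_0\in\h^n$, and take
$\psi$ from Lemma \ref{normal}. Since $u_\psi(0)=1$, $\gH u_\psi(0)=0$ and
$Tu_\psi(0)=0$, we have
$$\gH^2u_\psi(0)=\sH u_\psi(0)=-nA^{u_\psi}(0).$$
Using \eqref{inv}, and then Proposition \ref{cov} with i) and ii), we obtain
$$F[u](\xi_0)=F[u_\psi](0)=F_0\big(-nA^{u_\psi}(0)\big)
=F_0\big(-nA^u(\xi_0)\big),$$
which is \eqref{form}. Finally, by \eqref{test}, identity \eqref{form} for
$u_0$ at the origin reads $F_0(S+cJ)=F_0(S)$. As $S$ and $c$ are arbitrary,
this is iii).
\end{proof}

\end{document}
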